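\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\ii{\sqrt{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Torus symmetry of complex structures]{Torus symmetry of complex structures on the six-sphere and on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no complex structure on the six-sphere is invariant under an effective action of a two-dimensional torus. More generally, a compact connected Lie group acting effectively and holomorphically on a complex rational homology six-sphere is trivial or a circle. The main step concerns compact complex threefolds without odd rational cohomology: every effective holomorphic action of a two-torus on such a threefold has a fixed point whose weights lie in a closed half-plane.

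As an application, we show that a simply connected compact homogeneous space $G/H$ of positive Euler characteristic has a complex structure invariant under a maximal torus of $G$ if and only if it is a generalized flag manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Hopf's question whether $S^6$ carries a complex structure was answered positively in 2026. The first examples are due to Alp\"oge and Claude; see \cite{Engel}, \cite{Viaclovsky1} and \cite{Viaclovsky2} for constructions. The classical non-integrable almost complex structure on $S^6$ is invariant under the exceptional group $G_2$, and it is natural to ask how much of this symmetry an integrable structure can have.

The earlier work on this question concerns large groups. Huckleberry, Kebekus and Peternell \cite{HKP} studied automorphism groups with an open orbit, and Brunella \cite{Brunella} studied the complex affine group. These papers appeal to the absence of nonconstant meromorphic functions, whereas the examples just cited fiber over $\C P^1$. By a theorem of Ishida and Karshon \cite{IK}, extended in \cite{Ishida}, a compact connected complex $n$-fold with an effective holomorphic action of an $n$-torus having a fixed point is toric. This excludes a three-torus on $S^6$. The case of a two-torus, which includes the maximal torus of $G_2$, is not covered by these results. We settle it here, with no assumption on meromorphic functions.

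Let a two-dimensional compact torus act on an almost complex manifold of complex dimension three. We call a fixed point \emph{of Siegel type} if the origin is an interior point of the convex hull of its three weights.

\begin{exam}[six-sphere]\label{exam:sphere}
The maximal torus of $G_2$ has two fixed points on $S^6=G_2/SU(3)$. At each of them the weights are three short roots with sum zero, so both are of Siegel type.
\end{exam}

\begin{exam}[flag manifold]\label{exam:flag}
Give $SU(3)/T$ the invariant almost complex structure defined by three roots with sum zero. All six fixed points of $T$ are of Siegel type. For the usual complex structure, none of them is.
\end{exam}

\begin{exam}[degenerating complex tori]\label{exam:Mumford}
Mumford's construction \cite{Mumford}, applied to a periodic triangulation of the plane, gives a family of two-dimensional complex tori over a disc with a singular central fiber. A two-torus acts holomorphically on the total space. Its fixed points correspond to the triangles modulo periods, and all of them are of Siegel type. Such a family, with two fixed points, is an open subset of the complex six-sphere described in \cite{Engel}.
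\end{exam}

By Example \ref{exam:Mumford}, a complex six-sphere can have the symmetry of Example \ref{exam:sphere} near a compact surface containing both fixed points. Our first theorem gives a global obstruction to extending it.

\begin{theo}[See also Theorem \ref{theo:threefold} and Corollary \ref{coro:c1}]\label{intro:threefold}
Let $X$ be a compact connected complex threefold with $H^{\mathrm{odd}}(X;\Q)=0$, on which a two-dimensional compact torus acts effectively by biholomorphisms. Then some fixed point is not of Siegel type. Moreover, $c_1(X)\neq 0$ in $H^2(X;\Q)$.
\end{theo}

Together with a separate argument for $SU(2)$, this gives the following.

\begin{theo}[See also Theorem \ref{theo:sphere}]\label{intro:sphere}
Let $X$ be a compact complex threefold with the rational cohomology of $S^6$. A compact connected Lie group acting effectively on $X$ by biholomorphisms is trivial or a circle. In particular, no complex structure on $S^6$ is invariant under a two-dimensional torus, and $\Aut^0(X)$ is solvable.
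\end{theo}

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup containing a maximal torus $T$. Borel \cite{Borel} and Wang \cite{Wang} showed that $G/H$ has a $G$-invariant complex structure exactly when $H$ is the centralizer of a torus. We show that invariance under $T$ already forces this.

\begin{theo}[See also Theorem \ref{theo:homogeneous}]\label{intro:homogeneous}
The manifold $G/H$ admits a $T$-invariant complex structure if and only if $H$ is the centralizer of a torus in $G$.
\end{theo}

The theorem is of most interest when $G/H$ has invariant almost complex structures but no invariant complex structure, so that there is no topological obstruction. Such spaces were classified by Hermann \cite{Hermann}; see also \cite{WG}. Besides $S^6$, they include the quotients of $F_4$, $E_6$, $E_7$ and $E_8$ by subgroups of types
\[
A_2A_2\subset F_4,\qquad A_2A_2A_2\subset E_6,\qquad A_2A_5\subset E_7,\qquad A_8,\ A_2E_6,\ A_4A_4\subset E_8 .
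\]
We do not decide whether these spaces have complex structures with less symmetry.

For the proof of Theorem \ref{intro:threefold}, suppose that all fixed points are of Siegel type. We show that the linear charts at the fixed points fit together along a flat two-torus. Its fundamental group is abelian, and this forces the orbits of the complexified torus near the fixed points to be compact. Thus $X$ fibers over a curve, with a degeneration like that of Example \ref{exam:Mumford}. The monodromy of this degeneration has rank two, and we show that this contradicts Stokes' theorem on the rest of $X$. Two techniques come from \cite{IK} and \cite{Ishida}: enlarging a linear chart by the complexified action (Lemma \ref{lemm:chart}), and using uniqueness of limits of one-parameter flows to prevent cones from overlapping (Lemma \ref{lemm:angle}).

Section \ref{sec:cohomology} collects the facts on equivariant cohomology that we need. In Section \ref{sec:local} we describe the action near fixed points and invariant curves, and in Section \ref{sec:flat} we build the flat torus. Section \ref{sec:compact} produces the compact orbits and the fibration. Theorems \ref{intro:threefold}, \ref{intro:sphere} and \ref{intro:homogeneous} are proved in Sections \ref{sec:threefold}, \ref{sec:sphere} and \ref{sec:homogeneous}, respectively.

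\section{Weights and equivariant cohomology}\label{sec:cohomology}
In this section a compact torus $T$ acts by biholomorphisms on a compact connected complex manifold $X$ of dimension $n$. Cohomology has rational coefficients. We identify $H^2(BT)$ with $\Hom(T,S^1)\otimes\Q$. The equivariant Chern class $c_1^T(X)$ then restricts at a fixed point $p$ to the sum of the weights of $T_pX$, which we denote by $c_1^T(p)$. If $H^1(X)=0$, there is an exact sequence
\begin{equation}\label{eq:H2}
0\to H^2(BT)\to H^2_T(X)\to H^2(X).
\end{equation}

\begin{lemm}\label{lemm:formal}
Suppose that $H^{\mathrm{odd}}(X)=0$.
\begin{enumerate}
\item The restriction $H_T^*(X)\to H_T^*(X^T)$ is injective.
\item Every component of the fixed point set of a subtorus contains a point of $X^T$.
\item The union $X_1$ of the $T$-orbits of dimension at most one is connected.
\end{enumerate}
\end{lemm}
\begin{proof}
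The module $H_T^*(X)$ is free over $H^*(BT)$, so (1) follows from the localization theorem. The fixed point set of a subtorus has no odd cohomology either \cite{AP}. Its components therefore have positive Euler characteristic, which gives (2). By the lemma of Chang and Skjelbred \cite{CS}, $H_T^*(X)$ and $H_T^*(X_1)$ have the same image in $H_T^*(X^T)$. By (2), every component of $X_1$ meets $X^T$. Comparing the two images in degree zero gives (3).
\end{proof}

The next identity is a standard consequence of the rigidity of the $\chi_y$-genus.

\begin{lemm}\label{lemm:rigid}
We have $\int_X c_1^T(X)\,c_n^T(X)=0$ in $H^2(BT)$. If the fixed points are isolated, this says that $\sum_{p\in X^T}c_1^T(p)=0$.
\end{lemm}
\begin{proof}
For each $k$, the character of the virtual representation $\sum_q(-1)^qH^q(X,\Omega^k)$ is constant \cite{Kosniowski}, \cite{HBJ}. Let $x_1,\dots,x_n$ be the equivariant Chern roots. By the equivariant Riemann--Roch theorem,
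\[
\int_X\prod_i\frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}}
\]
has no terms of positive degree in $H^*(BT)$. The derivative of the integrand with respect to $y$ at $y=-1$ is
\[
\sum_i\frac{x_i}{e^{x_i}-1}\prod_{j\neq i}x_j ,
\]
whose part of degree $n+1$ in the $x_i$ is $c_1^Tc_n^T/12$. This proves the first assertion, and the second is the localization formula.
\end{proof}

\section{Structure around fixed points}\label{sec:local}
From here to the end of Section \ref{sec:compact}, we make the following assumption.
\begin{quote}
(S) \ A two-dimensional compact torus $T$ acts effectively by biholomorphisms on a compact connected complex threefold $X$. The set $X^T$ is nonempty, and all its points are of Siegel type.
\end{quote}
Put $N=\Hom(S^1,T)$, $N_\R=N\otimes\R$ and $N_\C=N\otimes\C$. Since $X$ is compact, the action extends to a holomorphic action of $T^\C=N\otimes\C^*$. We normalize $\exp\colon N_\C\to T^\C$ to have kernel $2\pi\ii N$. For $v\in N$ and $t\in\C^*$ we write $t^v=\exp(v\log t)$.

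Let $p\in X^T$ have weights $w_1,w_2,w_3$. Any two of them are linearly independent, so $p$ is isolated. The weights generate the character lattice, because the action is effective. Hence the integer relations among them are the multiples of a single relation
\[
a_1w_1+a_2w_2+a_3w_3=0 ,
\]
where $a_p=(a_1,a_2,a_3)$ is primitive and has positive entries. On $T_pX=\C^3$ we put
\[
t_p(x)=x_1^{a_1}x_2^{a_2}x_3^{a_3},\qquad A_p=\{x\in\C^3\mid |t_p(x)|<1\}.
\]
The weights identify $T^\C$ with the kernel of $t_p\colon(\C^*)^3\to\C^*$. They also identify $N$ with $\{n\in\Z^3\mid\langle a_p,n\rangle=0\}$, through $\xi\mapsto(\langle w_j,\xi\rangle)_j$.

\begin{lemm}\label{lemm:chart}
There is a $T^\C$-equivariant local biholomorphism $\varphi_p\colon A_p\to X$ with $\varphi_p(0)=p$. It is injective on the unit polydisc $\D^3$ and on each coordinate plane.
\end{lemm}
\begin{proof}
Averaging and rescaling a chart at $p$ gives a $T$-equivariant open embedding $\varphi_p\colon\D^3\to X$. Being holomorphic, it intertwines the vector fields of the $T^\C$-actions. Suppose that $x$ and $\exp(\xi)x$ lie in $\D^3$, where $\xi\in N_\R$. The path $\exp(s\xi)x$, $0\leq s\leq1$, stays in $\D^3$, because the modulus of each coordinate is monotone along it. Hence $\varphi_p(gx)=g\varphi_p(x)$ whenever $g\in T^\C$ and $x,gx\in\D^3$. So $\varphi_p$ extends to an equivariant local biholomorphism on $T^\C\cdot\D^3$.

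A nonzero fiber of $t_p$ is a single orbit, and it contains a point whose three coordinates have equal moduli. Two independent weights are both positive on some $\xi\in N_\R$, so any finite subset of a coordinate plane can be moved into $\D^3$ by one element of $T^\C$. These two facts give $T^\C\cdot\D^3=A_p$, and the second gives injectivity on the coordinate planes.
\end{proof}

Let $C$ be the component through $p$ of the fixed point set of the circle $(\ker w_1)^0$. It is a smooth compact curve on which $T$ acts nontrivially with a fixed point. Thus $C\cong\C P^1$, and $C$ contains exactly one other fixed point $q$, where its tangent weight is $-w_1$. The map $\varphi_p$ sends the $x_1$-axis onto $C\setminus\{q\}$, and $\varphi_q$ sends one of the axes at $q$ onto $C\setminus\{p\}$. In this way we get a finite trivalent graph $\Gamma$ without loops, whose vertices are the fixed points and whose edges are these curves.

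\begin{lemm}\label{lemm:edge}
Let $e$ be an edge from $p$ to $q$, corresponding to the $x_1$-axis in $A_p$. After numbering the coordinates of $A_q$ suitably, there are integers $k_2,k_3$, holomorphic functions $u_1,u_2,u_3$ without zeros near $0\in\C$, and $\varepsilon>0$ such that
\begin{equation}\label{eq:psi}
\psi_e(x)=\bigl(x_1^{-1}u_1(t_p),\ x_1^{k_2}x_2\,u_2(t_p),\ x_1^{k_3}x_3\,u_3(t_p)\bigr)
\end{equation}
is a $T^\C$-equivariant map from $\{x_1\neq0,\ |t_p|<\varepsilon\}$ to $A_q$ with $\varphi_q\circ\psi_e=\varphi_p$. The reversed edge gives the inverse map.
\end{lemm}
\begin{proof}
Let the first axis of $A_q$ correspond to $e$. The maps $\varphi_p$ and $\varphi_q$ are injective on the respective axes, and hence on neighborhoods of compact subsets of these axes. So $\psi_e=\varphi_q^{-1}\circ\varphi_p$ is a well-defined $T$-equivariant open embedding of a small Reinhardt neighborhood of the circle $\{|x_1|=1,\ x_2=x_3=0\}$. It sends the first axis to the first axis.

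Expand a component of $\psi_e$ in a Laurent series. All its monomials have the same weight, so their ratios are powers of $t_p$, and the exponents of $x_2$ and $x_3$ are nonnegative. Therefore each component is a monomial times a holomorphic function of $t_p$ that is nonzero at $0$. The first component does not vanish on the axis and has weight $-w_1$, so its monomial is $x_1^{-1}$. The other two vanish on the axis and have independent differentials there. So, in some order, their monomials are $x_1^{k_2}x_2$ and $x_1^{k_3}x_3$.

Formula \eqref{eq:psi} defines an equivariant map on the stated connected domain if $\varepsilon$ is small. The equality $\varphi_q\circ\psi_e=\varphi_p$ and the last assertion follow by analytic continuation.
\end{proof}

On cocharacter lattices, the monomial part of $\psi_e$ is the isomorphism
\begin{equation}\label{eq:mu}
\mu_e(n_1,n_2,n_3)=(-n_1,\ k_2n_1+n_2,\ k_3n_1+n_3).
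\end{equation}
By equivariance, $\mu_e$ is the identity on $N$. Hence $\langle a_q,\mu_e(n)\rangle=\pm\langle a_p,n\rangle$, and taking $n=(0,1,0)$ shows that the sign is $+$. In particular, $t_q\circ\psi_e$ is $t_p$ times a nonvanishing function of $t_p$.

For an edge path $\gamma$ from $p$ to $q$, we can therefore compose the maps $\psi_e$ on $\{0<|t_p|<\varepsilon\}$ for small $\varepsilon$. The composition $\psi_\gamma$ satisfies $\varphi_q\circ\psi_\gamma=\varphi_p$. It is the product of a monomial map and a $(\C^*)^3$-valued function of $t_p$ that is holomorphic at $0$. The monomial map is determined by $\psi_\gamma$ and is the composition $\mu_\gamma$ of the $\mu_e$.

\section{Obtaining a flat torus}\label{sec:flat}
Fix a component of $\Gamma$ and a Euclidean metric on $N_\R$. For each vertex $p$ of the component, put
\[
E_p=\{n\in\R^3\mid\langle a_p,n\rangle=1\},\qquad \Delta_p=E_p\cap\R^3_{\geq0}.
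\]
Then $E_p$ is an affine plane over $N_\R$, and $\Delta_p$ is a triangle in it. The side $\{n_j=0\}$ corresponds to the $x_j$-axis, and the opposite corner corresponds to the plane $\{x_j=0\}$.

For an edge $e$ from $p$ to $q$, the map $\mu_e\colon E_p\to E_q$ commutes with translations. By \eqref{eq:mu}, it sends the side of $\Delta_p$ corresponding to $e$ onto that of $\Delta_q$, and $\mu_e(\Delta_p)$ and $\Delta_q$ lie on opposite sides of this segment. Gluing the triangles along their sides by the $\mu_e$ gives a closed connected surface $\Sigma$, whose dual graph is our component of $\Gamma$. Away from the vertices of the triangles, $\Sigma$ has a flat structure whose transition maps are translations. The cone angle at each vertex is thus a positive multiple of $2\pi$.

\begin{lemm}\label{lemm:angle}
The cone angle at each vertex of $\Sigma$ is $2\pi$. If $\gamma$ is the edge loop in $\Gamma$ going once around that vertex, then $\psi_\gamma$ is the identity.
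\end{lemm}
\begin{proof}
Let $(p_i,\Pi_i)$, $i\in\Z/r$, be the distinct corners at the vertex in cyclic order. Here $\Pi_i$ is a coordinate plane of $A_{p_i}$. Let $e_i$ be the edge from $p_i$ to $p_{i+1}$ in the loop $\gamma$. By \eqref{eq:psi}, $\psi_{e_i}$ is defined near the open orbit $\Pi_i^*$ of $\Pi_i$ and maps it onto $\Pi_{i+1}^*$. Choose $z_0\in\Pi_0^*$ and put $z_{i+1}=\psi_{e_i}(z_i)$ for $0\leq i<r$. All the points $\varphi_{p_i}(z_i)$ coincide; call this point $z$.

The points $z_0$ and $z_r$ lie in $\Pi_0$, on which $\varphi_{p_0}$ is injective, so $z_r=z_0$. Since $\varphi_{p_0}\circ\psi_\gamma=\varphi_{p_0}$ and $\varphi_{p_0}$ is a local biholomorphism, $\psi_\gamma$ is the identity near $z_0$. By analytic continuation it is the identity.

The tangent cone of $\Delta_{p_i}$ at the corner $\Pi_i$ consists of the $\xi\in N_\R$ on which both weights of $\Pi_i$ are nonnegative. If $\xi$ is interior to this cone, then $\exp(-s\xi)z_i\to0$ as $s\to+\infty$, and hence $\exp(-s\xi)z\to p_i$. Suppose that $\xi$ is also interior to the cone of the corner $(p_j,\Pi_j)$. Uniqueness of limits in $X$ gives $p_i=p_j$. For large $s$, the points $\exp(-s\xi)z_i$ and $\exp(-s\xi)z_j$ lie in $\D^3$ and have the same image, so they are equal. Hence $\Pi_i=\Pi_j$, and $i=j$. The cones therefore have disjoint interiors, and their angles add up to at most $2\pi$.
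\end{proof}

Fix a base vertex $p$ and write $t=t_p$. By Lemma \ref{lemm:angle}, $\psi_\gamma$ and $\mu_\gamma$ for a loop $\gamma$ at $p$ depend only on the class of $\gamma$ in $\pi_1(\Sigma)$. The map $\mu_\gamma$ fixes $N$ and preserves $\langle a_p,\cdot\rangle$, so
\[
\mu_\gamma(n)=n+\langle a_p,n\rangle\,v(\gamma)
\]
for some $v(\gamma)\in N$.

\begin{coro}\label{coro:lattice}
The map $v\colon\pi_1(\Sigma)\to N$ is an isomorphism onto a subgroup of rank two.
\end{coro}
\begin{proof}
By Lemma \ref{lemm:angle}, $\Sigma$ is a closed flat surface without cone points. Its developing map is therefore an isometry from the universal cover onto $E_p$. The holonomy group acts freely and cocompactly on $E_p$, and it acts by the translations $v(\gamma)$.
\end{proof}

\section{Transition functions and compact orbits}\label{sec:compact}
Choose $n_0\in\Z^3$ with $\langle a_p,n_0\rangle=1$, and identify $\C^*\times T^\C$ with $(\C^*)^3$ by $(t,g)\mapsto t^{n_0}g$. For $\gamma\in\pi_1(\Sigma)$ we then have
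\begin{equation}\label{eq:cocycle}
\psi_\gamma(t,g)=\bigl(h_\gamma(t),\,c_\gamma(t)g\bigr),\qquad c_\gamma(t)=t^{v(\gamma)}\exp U_\gamma(t).
\end{equation}
Here $h_\gamma$ is a germ of biholomorphism of $(\C,0)$, and $U_\gamma$ is a germ at $0$ of a holomorphic map to $N_\C$.

\begin{lemm}\label{lemm:holonomy}
There are $\gamma_1,\gamma_2\in\pi_1(\Sigma)$ such that $v(\gamma_1)$ and $v(\gamma_2)$ are linearly independent and $h_{\gamma_1}=h_{\gamma_2}=\mathrm{id}$.
\end{lemm}
\begin{proof}
Choose $\gamma_1,\gamma_2$ with independent $v_i=v(\gamma_i)$, and abbreviate the subscript $\gamma_i$ to $i$. By Corollary \ref{coro:lattice}, the maps $\psi_{\gamma_1}$ and $\psi_{\gamma_2}$ commute. Hence
\[
c_1(h_2(t))\,c_2(t)=c_2(h_1(t))\,c_1(t).
\]
Write $h_i(t)=te^{\eta_i(t)}$ with $\eta_i$ holomorphic near $0$. The equality above says that
\begin{equation}\label{eq:commute}
\eta_2v_1-\eta_1v_2+(U_1\circ h_2-U_1)-(U_2\circ h_1-U_2)
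\end{equation}
is a constant in $2\pi\ii N$. Setting $t=0$ shows that $\eta_i(0)\in2\pi\ii\Q$. So the numbers $h_i'(0)$ are roots of unity. After replacing $\gamma_1$ and $\gamma_2$ by suitable powers, we may assume that $h_i'(0)=1$ and choose $\eta_i(0)=0$. Then \eqref{eq:commute} vanishes identically.

Suppose that $(\eta_1,\eta_2)$ is not identically zero, and let $k\geq1$ be its order at $0$. Then $\eta_2v_1-\eta_1v_2$ has order exactly $k$. But $h_i(t)-t=O(t^{k+1})$ for both $i$, so the remaining terms of \eqref{eq:commute} have order at least $k+1$. This is a contradiction.
\end{proof}

We keep these $\gamma_i$ and the notation $v_i,c_i,U_i$. Let $\Lambda_t\subset T^\C$ be the subgroup generated by $c_1(t)$ and $c_2(t)$. For small $t\neq0$, the vectors $v_i\log|t|+\operatorname{Re}U_i(t)$ form a basis of $N_\R$. So $\Lambda_t$ is discrete and cocompact. Since $\varphi_p\circ\psi_{\gamma_i}=\varphi_p$, we have
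\begin{equation}\label{eq:period}
\varphi_p(t,c_i(t)g)=\varphi_p(t,g)\qquad(i=1,2).
\end{equation}
Thus $Y_t=\varphi_p(\{t\}\times T^\C)$ is a compact two-dimensional orbit, finitely covered by $T^\C/\Lambda_t$.

We use the following theorem of Ghys \cite{Ghys}. If a singular holomorphic foliation of codimension one on a compact connected complex manifold has infinitely many invariant compact irreducible hypersurfaces, then it has a nonconstant meromorphic first integral.

\begin{prop}\label{prop:fibration}
Under assumption \textup{(S)}, there is a surjective $T^\C$-invariant holomorphic map $f\colon X\to B$ with connected fibers, where $B$ is a compact Riemann surface. For all small $t\neq0$, the orbit $Y_t$ is a regular fiber of $f$.
\end{prop}
\begin{proof}
The two-dimensional $T^\C$-orbits define a singular foliation of codimension one. The $Y_t$ fill an open set, so infinitely many of them are distinct. Ghys's theorem gives a nonconstant $T^\C$-invariant meromorphic function. Its indeterminacy set $I$ is invariant and has dimension at most one, so it meets no $Y_t$.

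Resolve the indeterminacy by a modification $\widehat X\to X$ that is an isomorphism outside $I$, and let $\widehat f\colon\widehat X\to B$ be the Stein factorization. Each $Y_t$ lies in a fiber of $\widehat f$. All but finitely many fibers are smooth and connected, so some $Y_t$ is a whole fiber. This fiber misses the exceptional set, whose image in $B$ is therefore finite. The fibers of $\widehat X\to X$ are connected, so $\widehat f$ is constant on them and descends to $f\colon X\to B$. The map $f$ is invariant because $T^\C$ is connected.

The invariant map $f\circ\varphi_p$ is a nonconstant holomorphic function of $t$. For small $t\neq0$ its value is a regular value of $f$. The corresponding fiber is smooth and connected, and hence equals $Y_t$.
\end{proof}

\section{Threefolds without odd cohomology}\label{sec:threefold}
\begin{theo}\label{theo:threefold}
Assumption \textup{(S)} cannot hold if $H^{\mathrm{odd}}(X;\Q)=0$.
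\end{theo}

Suppose that both hold, and let $f\colon X\to B$ be as in Proposition \ref{prop:fibration}. Since $b_1(X)=0$, we have $B\cong\C P^1$. Put
\[
b=f(p),\qquad F=f^{-1}(b),\qquad X^0=X\setminus F .
\]
We construct a closed five-form on $X^0$, and a five-cycle on which its integral is both zero and nonzero.

\begin{lemm}\label{lemm:X0}
The action of $T$ on $X^0$ has finite stabilizers, and $H_5(X^0;\R)=0$.
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:formal}(2) and the linear charts at the fixed points, $X_1$ is the union of the curves forming the edges of $\Gamma$. The map $f$ is constant on each of these curves, and $X_1$ is connected by Lemma \ref{lemm:formal}(3). Hence $X_1\subset F$, which is the first assertion. By duality, $H_5(X^0;\R)\cong H^1(X,F;\R)$. This group vanishes because $F$ is connected and $b_1(X)=0$.
\end{proof}

\begin{lemm}\label{lemm:alpha}
There is a closed $T$-invariant real one-form $\alpha$ on $X^0$ whose restriction to every regular fiber of $f|_{X^0}$ is not exact.
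\end{lemm}
\begin{proof}
Let $T$ act trivially on $B$. The equivariant pull-back of the generator of $H^2(B;\Q)$ restricts to zero on the finite set $X^T$. It vanishes by Lemma \ref{lemm:formal}(1), and so $f^*$ is zero on $H^2(B;\R)$.

Take a two-form $\omega$ on $B$ with integral $1$. Write $f^*\omega=d\beta$ on $X$, and $\omega=d\nu$ on $B\setminus\{b\}\cong\C$. Then $\alpha=\beta-f^*\nu$ is closed on $X^0$. Take a small holomorphic disc in $X$ that meets $F$ only at its center, and let $k\geq1$ be the local degree of $f$ on it. By Stokes' theorem, the integral of $\alpha$ over the boundary of the disc tends to $k$ as the disc shrinks. So $\alpha$ is not exact. Averaging over $T$, we may assume that $\alpha$ is invariant.

It remains to show that $H_1(Y;\R)\to H_1(X^0;\R)$ is surjective for a regular fiber $Y$. Let $X'$ be the complement in $X^0$ of the singular fibers. Then $H_1(X';\R)\to H_1(X^0;\R)$ is surjective, and $X'$ is a bundle with connected fiber $Y$ over $\C$ minus finitely many points $b_1,\dots,b_m$. For each $i$, choose a small holomorphic disc that meets $f^{-1}(b_i)$ only at its center. Its boundary projects to a positive multiple of a small loop around $b_i$. These boundaries and the image of $H_1(Y;\R)$ therefore span $H_1(X';\R)$. The boundaries are null-homologous in $X^0$, which proves the surjectivity.
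\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:threefold}]
For a small $r>0$, let $Z$ be the quotient of $\{|t|=r\}\times T^\C$ by the relations $(t,g)\sim(t,c_i(t)g)$, $i=1,2$. It is a closed five-manifold. By \eqref{eq:period}, $\varphi_p$ induces a $T$-equivariant map $j\colon Z\to X^0$.

We first describe $Z$ as a principal $T$-bundle. Introduce coordinates $\tau\in\R/\Z$, $(s_1,s_2)\in\R^2$ and $\kappa\in N_\R/N$ by
\[
t=re^{2\pi\ii\tau},\qquad g=\exp\Bigl(2\pi\ii\,\kappa+\sum_{i=1}^2s_i\bigl(v_i\log r+U_i(t)\bigr)\Bigr).
\]
Multiplication by $c_i(t)$ replaces $s_i$ by $s_i+1$ and $\kappa$ by $\kappa+\tau v_i$. So $Z$ is a principal $T$-bundle over the three-torus with coordinates $\tau,s_1,s_2$. It has the connection form
\[
\theta_0=d\kappa-(s_1v_1+s_2v_2)\,d\tau,
\]
with curvature
\begin{equation}\label{eq:curvature}
d\theta_0=d\tau\wedge(v_1\,ds_1+v_2\,ds_2).
\end{equation}

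Let $\alpha$ be as in Lemma \ref{lemm:alpha}. It is closed and invariant, so its contraction with each generating vector field of $T$ is constant on the connected manifold $X^0$. These constants define a linear form $\ell$ on $N_\R$. The form $j^*\alpha-\ell(\theta_0)$ descends to $Z/T$, so $\ell(d\theta_0)$ is exact on $Z/T$. By \eqref{eq:curvature}, $\ell(v_1)=\ell(v_2)=0$, and hence $\ell=0$. Thus $\alpha$ is basic, and $j^*\alpha$ descends to a closed form on $Z/T$. Write its cohomology class as
\[
m_0\,d\tau+m_1\,ds_1+m_2\,ds_2 .
\]
The map $j$ restricts to a finite covering $T^\C/\Lambda_t\to Y_t$, and $\alpha|_{Y_t}$ is not exact. Therefore $(m_1,m_2)\neq(0,0)$.

By Lemma \ref{lemm:X0}, there is a $T$-invariant $N_\R$-valued one-form $\theta$ on $X^0$ that takes the value $\xi$ on the vector field generated by $\xi$. Let $\theta^1,\theta^2$ be its components in a basis of $N$. The form $d\theta$ is basic. Consider the $N_\R$-valued five-form
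\[
\zeta=\alpha\wedge d\theta\wedge\theta^1\wedge\theta^2 .
\]
Each term of $d\zeta$ contains a basic five-form $\alpha\wedge d\theta\wedge d\theta^i$. Such a form is zero, because the $T$-orbits have codimension four. So $\zeta$ is closed, and Lemma \ref{lemm:X0} gives $\int_Zj^*\zeta=0$.

On the other hand, $j^*\theta$ is a connection on $Z\to Z/T$, so its curvature is cohomologous to \eqref{eq:curvature}. Integration along the fibers gives
\[
\int_Zj^*\zeta=\pm\int_{Z/T}(m_1\,ds_1+m_2\,ds_2)\wedge d\tau\wedge(v_1\,ds_1+v_2\,ds_2)=\pm(m_1v_2-m_2v_1).
\]
This is nonzero, since $v_1$ and $v_2$ are independent. The contradiction proves the theorem.
\end{proof}

\begin{coro}\label{coro:c1}
Let $X$ be a compact connected complex threefold with $H^{\mathrm{odd}}(X;\Q)=0$ and $c_1(X)=0$ in $H^2(X;\Q)$. Then no two-dimensional compact torus acts effectively on $X$ by biholomorphisms.
\end{coro}
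\begin{proof}
Suppose that $T$ does. Since $\chi(X)>0$, there is a fixed point. By \eqref{eq:H2}, $c_1^T(X)$ is an element $c$ of $H^2(BT;\Q)$. Lemma \ref{lemm:rigid} gives $\chi(X)\,c=0$, so $c=0$. At each fixed point the three weights thus have sum zero. They span a plane, because the action is effective. So every fixed point is of Siegel type, contrary to Theorem \ref{theo:threefold}.
\end{proof}

\section{The six-sphere}\label{sec:sphere}
In this section $X$ is a compact complex threefold with the rational cohomology of $S^6$. Corollary \ref{coro:c1} excludes tori of dimension at least two. We now exclude non-abelian groups. For actions with an open orbit, compare \cite{HKP}.

\begin{prop}\label{prop:SU2}
Every action of $SU(2)$ on $X$ by biholomorphisms is trivial.
\end{prop}
\begin{proof}
Suppose that the action is nontrivial, and extend it to $SL(2,\C)$. Let $S\subset SU(2)$ be the diagonal circle, whose weights we regard as integers. Let $w\in SU(2)$ represent the nontrivial element of the Weyl group. Let $V_+$ and $V_-$ be the holomorphic vector fields given by the two root vectors. At a point of $X^S$, the value of $V_\pm$ is zero or a vector of weight $\pm2$.

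By Smith theory \cite{Bredon}, $X^S$ is a rational cohomology sphere. It is a proper complex submanifold with Euler characteristic $2$. It is not a surface, since $\chi+\operatorname{sign}$ is divisible by $4$ for a compact complex surface. So $X^S$ is a rational curve or consists of two points.

\smallskip
\emph{Case 1: $X^S$ is a rational curve $C$.} The element $w$ preserves $C$ and changes the signs of the weights. Hence the normal bundle of $C$ is $L_k\oplus L_{-k}$, where $L_{\pm k}$ has weight $\pm k$, $k>0$, and the two summands have the same degree. Since $c_1(X)\cdot C=0$, this degree is $-1$. So neither summand has a nonzero section, and $V_+$ and $V_-$ vanish along $C$.

Thus $SL(2,\C)$ fixes $C$ pointwise. The normal spaces are nontrivial two-dimensional representations, so $k=1$. Linearizing the $SU(2)$-action at the points of $C$, we see that the zero set of $V_+$ is a smooth surface near $C$, whose normal bundle restricts to $L_{-1}$ on $C$. The component $Y$ of this zero set that contains $C$ is therefore a divisor with $Y\cdot C=-1$. This contradicts $b_2(X)=0$.

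\smallskip
\emph{Case 2: $X^S=\{p,q\}$.} Three nonzero weights cannot be symmetric under a change of sign. So $w$ exchanges $p$ and $q$, and the weights at $q$ are the negatives of those at $p$. By \eqref{eq:H2}, every class in $H_S^2(X;\Q)$ has the same restriction to $p$ and to $q$. Applied to $c_1^S(X)$, this shows that the weights at $p$ have sum zero.

The vectors $V_+(p)$ and $V_-(p)$ are not both zero, since $w$ moves $p$. They are not both nonzero, since the weights at $p$ would then be $2,-2,0$. After exchanging $p$ and $q$ if necessary, we have $V_+(p)=0$ and $V_-(p)\neq0$. The orbit $O$ of $p$ is then a copy of $\C P^1$ containing $q$, and $p$ is the only zero of $V_+$ on $O$. Choose $S$-linear coordinates $x,y,z$ at $p$, with weights $a,\,2-a,\,-2$, such that $O$ is the $z$-axis near $p$ and $a\geq2-a$. Then $a=1$ or $a\geq3$.

Let $P$ be the coordinate subspace of positive weights. It is the plane $\{z=0\}$ if $a=1$, and the $x$-axis if $a\geq3$. The components of $V_+$ are functions of weights $a-2$, $-a$ and $-4$. In both cases no monomial on $P$ has one of these weights, so $V_+$ vanishes on $P$. Let $Y$ be an irreducible component of the zero set of $V_+$ that contains the germ of $P$. It is $S$-invariant, and it meets $O$ only at $p$. In particular $q\notin Y$.

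Suppose that $Y$ is a surface. It has a local equation at $p$ that is a weight vector for $S$. This equation vanishes at $p$ but not on the $z$-axis, so its weight is $-2k$ with $k\geq1$. Hence the equivariant first Chern class of $\mathcal O(Y)$ is nonzero at $p$. It is zero at $q$, which is a contradiction.

So $Y$ is a curve, and $a\geq3$. The normalization of $Y$ is $\C P^1$, with weight $a$ at the point over the branch $P$. Its other fixed point has weight $-a$ and also maps to $p$, the only $S$-fixed point of $Y$. Near this point, a nonzero pull-back of $x$, $y$ or $z$ would have weight $-ka$ for some $k\geq1$. But $a$, $2-a$ and $-2$ are all greater than $-a$. So all three pull-backs vanish, which is absurd.
\end{proof}

\begin{theo}\label{theo:sphere}
A compact connected Lie group acting effectively on $X$ by biholomorphisms is trivial or a circle. The group $\Aut^0(X)$ is solvable.
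\end{theo}
\begin{proof}
A non-abelian compact connected Lie group receives a nontrivial homomorphism from $SU(2)$. So the group is a torus by Proposition \ref{prop:SU2}, and it has dimension at most one by Corollary \ref{coro:c1}. If the complex Lie group $\Aut^0(X)$ were not solvable, its Lie algebra would contain $\mathfrak{sl}(2,\C)$. This would integrate to a nontrivial action of $SL(2,\C)$, contrary to Proposition \ref{prop:SU2}.
\end{proof}

\section{Homogeneous spaces of positive Euler characteristic}\label{sec:homogeneous}
Let $G$ be a compact connected Lie group, $T$ a maximal torus, and $H\supset T$ a closed connected subgroup. We write $R_H\subset R$ for the root systems and $W_H\subset W$ for the Weyl groups, and we fix a $W$-invariant inner product. The space $G/H$ has no odd rational cohomology, and its $T$-fixed points are the points $w\cdot o$, where $w\in W$ and $o$ is the base point; see \cite{BH}.

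Suppose that $G/H$ carries a $T$-invariant complex structure. As a real representation of $T$, the tangent space at $o$ is a sum of pairwise inequivalent planes, one for each pair $\pm\alpha\in R\setminus R_H$. So the set $P$ of complex weights at $o$ satisfies
\[
R\setminus R_H=P\sqcup(-P).
\]

Let $L$ be a subgroup of the character lattice of $T$. Let $Z\subset T$ be the common kernel of the elements of $L$, and let $K$ be the identity component of the centralizer of $Z$. The root system of $K$ is $R\cap L$. The orbit $K\cdot o$ is a component of $(G/H)^Z$, and hence is a complex submanifold. Its finite cover
\[
X_L=K/(K\cap H)^0
\]
is a space of the same kind as $G/H$, with a $T$-invariant complex structure. Its data are $R\cap L$, $R_H\cap L$ and $P\cap L$.

\begin{lemm}\label{lemm:lambda}
The sum $\lambda=\sum_{\alpha\in P}\alpha$ is orthogonal to $R_H$, and $c_1^T(w\cdot o)=w\lambda$ for all $w\in W$.
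\end{lemm}
\begin{proof}
Dividing by the center, we may assume that $G$ is semisimple. Then $H^2(G/H;\Q)$ is spanned by the Chern classes of the line bundles associated with characters of $H$. By \eqref{eq:H2}, there are a rational character $\mu$ of $H$ and an element $c\in H^2(BT;\Q)$ such that $c_1^T(w\cdot o)=w\mu+c$ for all $w$. Sum this over the fixed points. The left-hand side gives $0$ by Lemma \ref{lemm:rigid}. The terms $w\mu$ also give $0$, since their sum is $W$-invariant. Hence $c=0$ and $\lambda=\mu$. Characters of $H$ are orthogonal to $R_H$.
\end{proof}

\begin{lemm}\label{lemm:WH}
The set $P$ is invariant under $W_H$.
\end{lemm}
\begin{proof}
For $\beta\in R\setminus R_H$, put $\epsilon(\beta)=1$ if $\beta\in P$ and $\epsilon(\beta)=-1$ otherwise. Let $\delta\in R_H$ and $\alpha\in R\setminus R_H$ be non-orthogonal. We must show that $\epsilon(s_\delta\alpha)=\epsilon(\alpha)$.

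Put $L=\Z\alpha+\Z\delta$, and call $k$ the level of $k\alpha+l\delta$. Lemma \ref{lemm:lambda}, applied to $X_L$, gives
\begin{equation}\label{eq:levels}
\sum_\beta\epsilon(\beta)\langle\beta,\delta^\vee\rangle=0,
\end{equation}
where $\beta$ runs over the roots of positive level in $(R\cap L)\setminus R_H$.

The system $R\cap L$ has type $A_2$, $B_2$ or $G_2$. Inspection shows that all roots of level at least $2$ are orthogonal to $\delta$, with one exception. In type $G_2$, with $\alpha$ short and $\delta$ long, there are two long roots of level $3$, and they are exchanged by $s_\delta$. We treat the non-exceptional cases first, and these include all cases where $\alpha$ is long. It then follows that in the exceptional case the two roots of level $3$ either both lie in $R_H$ or have the same $\epsilon$. So they contribute $0$ to \eqref{eq:levels}.

Thus in every case we may restrict \eqref{eq:levels} to level $1$, which is the $\delta$-string through $\alpha$. This string is disjoint from $R_H$, because $\alpha\notin R_H$ and $\delta\in R_H$. The numbers $\langle\beta,\delta^\vee\rangle$ along it are
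\[
(1,-1),\qquad(2,0,-2)\qquad\text{or}\qquad(3,1,-1,-3).
\]
For each of these sequences, a signed sum vanishes only if opposite nonzero entries carry the same sign. This is the assertion.
\end{proof}

The next lemma is the only place in this section where Theorem \ref{theo:threefold} is used.

\begin{lemm}\label{lemm:triple}
Suppose that $R_H$ and $R$ span the same real vector space. Then $P$ does not contain three roots of equal length with sum zero.
\end{lemm}
\begin{proof}
Let $\alpha,\beta,\gamma$ be such roots, and put $L=\Z\alpha+\Z\beta$. Either $R\cap L$ is the system of type $A_2$ formed by $\pm\alpha,\pm\beta,\pm\gamma$, or it has type $G_2$ and these are its short roots. In the second case $R\cap L$ is an irreducible component of $R$. Then $R_H\cap L$ spans a plane and contains no short root, so it consists of all the long roots.

In both cases $P\cap L=\{\alpha,\beta,\gamma\}$. So $X_L$ is a complex threefold without odd rational cohomology, on which $T$ acts through a two-dimensional torus acting effectively. By Lemma \ref{lemm:lambda}, the three weights at every fixed point of $X_L$ have sum zero. All fixed points are therefore of Siegel type, which contradicts Theorem \ref{theo:threefold}.
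\end{proof}

\begin{theo}\label{theo:homogeneous}
The manifold $G/H$ admits a $T$-invariant complex structure if and only if $H$ is the centralizer of a torus.
\end{theo}
\begin{proof}
The ``if'' part is classical \cite{Borel}, \cite{Wang}. For the converse, let $L$ consist of the characters in the real span of $R_H$. If $R\cap L=R_H$, then $H$ is the centralizer of the identity component of $\bigcap_{\delta\in R_H}\ker\delta$, and we are done. Otherwise we replace $G/H$ by $X_L$. We may then assume that $R_H$ and $R$ have the same span and that $P\neq\emptyset$, and we derive a contradiction.

Let $\Phi$ be the set of all roots whose length equals that of a chosen element of $P$. It is a root system. Put $Q=\Phi\cap(P\cup R_H)$, so that $Q\cup(-Q)=\Phi$. We claim that $Q$ is closed in $\Phi$. If not, there are $\alpha,\beta\in Q$ with $\alpha+\beta\in\Phi$ and $-(\alpha+\beta)\in P$. The roots $\alpha$ and $\beta$ cannot both lie in $R_H$, since $R_H$ is closed. They cannot both lie in $P$, by Lemma \ref{lemm:triple}. If $\alpha\in P$ and $\beta\in R_H$, then $\alpha+\beta=s_\beta\alpha$ lies in $P$ by Lemma \ref{lemm:WH}, which is also impossible. This proves the claim.

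So $Q$ is a parabolic subset of $\Phi$. By \cite[Chapter VI, \S1.7]{Bourbaki}, some linear form is positive on $Q\setminus(-Q)=\Phi\cap P$. In particular, the sum of the elements of $\Phi\cap P$ is nonzero. But this sum is $W_H$-invariant by Lemma \ref{lemm:WH}, and it lies in the span of $R_H$. Hence it is zero, a contradiction.
\end{proof}

Our obstruction needs a torus of dimension at least two, and it says nothing about complex structures with a circle of symmetries or with none. The six-sphere shows that a space excluded by Theorem \ref{theo:homogeneous} may still be a complex manifold.

\begin{prob}
Let $G/H$ have an invariant almost complex structure, and suppose that $H$ is not the centralizer of a torus. Is $G/H$ a complex manifold? If so, what is the largest dimension of a subtorus of $T$ that preserves a complex structure on it?
\end{prob}

\begin{thebibliography}{99}
\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological Methods in Transformation Groups}, Cambridge University Press, 1993.

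\bibitem{Borel} A.~Borel, \emph{K\"ahlerian coset spaces of semisimple Lie groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{40} (1954), 1147--1151.

\bibitem{BH} A.~Borel and F.~Hirzebruch, \emph{Characteristic classes and homogeneous spaces, I}, Amer. J. Math. \textbf{80} (1958), 458--538.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{Bredon} G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{Brunella} M.~Brunella, \emph{On the automorphism group of a complex sphere}, Doc. Math. \textbf{4} (1999), 451--462.

\bibitem{CS} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. (2) \textbf{100} (1974), 307--321.

\bibitem{Engel} P.~Engel, \emph{Complex structures on $S^6$}, arXiv:2609.38442.

\bibitem{Ghys} \'E.~Ghys, \emph{\`A propos d'un th\'eor\`eme de J.-P. Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes}, Rend. Circ. Mat. Palermo (2) \textbf{49} (2000), 175--180.

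\bibitem{Hermann} R.~Hermann, \emph{Compact homogeneous almost complex spaces of positive characteristic}, Trans. Amer. Math. Soc. \textbf{83} (1956), 471--481.

\bibitem{HBJ} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and Modular Forms}, Vieweg, 1992.

\bibitem{HKP} A.~Huckleberry, S.~Kebekus and T.~Peternell, \emph{Group actions on $S^6$ and complex structures on $\mathbb P_3$}, Duke Math. J. \textbf{102} (2000), 101--124.

\bibitem{Ishida} H.~Ishida, \emph{Complex manifolds with maximal torus actions}, J. Reine Angew. Math. \textbf{751} (2019), 121--184.

\bibitem{IK} H.~Ishida and Y.~Karshon, \emph{Completely integrable torus actions on complex manifolds with fixed points}, Math. Res. Lett. \textbf{19} (2012), 1283--1295.

\bibitem{Kosniowski} C.~Kosniowski, \emph{Applications of the holomorphic Lefschetz formula}, Bull. London Math. Soc. \textbf{2} (1970), 43--48.

\bibitem{Mumford} D.~Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. \textbf{24} (1972), 239--272.

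\bibitem{Viaclovsky1} J.~Viaclovsky, \emph{A two-parameter family of complex structures on $S^6$}, arXiv:2609.33785.

\bibitem{Viaclovsky2} J.~Viaclovsky, \emph{Combs and complex structures on the six-sphere}, arXiv:2610.10451.

\bibitem{Wang} H.-C.~Wang, \emph{Closed manifolds with homogeneous complex structure}, Amer. J. Math. \textbf{76} (1954), 1--32.

\bibitem{WG} J.~A.~Wolf and A.~Gray, \emph{Homogeneous spaces defined by Lie group automorphisms, I, II}, J. Differential Geom. \textbf{2} (1968), 77--114, 115--159.
\end{thebibliography}

\end{document}
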